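# Bellman functions on differences of convex sets for arbitrary boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanisvili, Stolyarov, Vasyunin, and Zatitskii computed the Bellman function on a smooth strip between two convex curves, for $C^2$ boundary data whose torsion changes sign finitely many times. We remove these restrictions on the data. The trace of the Bellman function on the free boundary is the least solution of an explicit ordinary differential equation, and it determines the foliation. Bounded domains are included. We also give a finiteness criterion and describe the distributions of test functions by linear inequalities. Finally, we identify the Bellman function with the minimal locally concave function without smoothness assumptions. The identity holds up to the free boundary in the plane, and in every dimension if the inner set is strictly convex. It may fail on a flat face in $\mathbb R^3$.

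## 1. Introduction

Many sharp estimates for BMO functions and Muckenhoupt weights come from one extremal problem. One takes two nested convex sets and considers functions $\varphi$ whose values lie on the boundary of the larger set and whose averages avoid the smaller one. The Bellman function $\boldsymbol B$ is the supremum of the average of $f(\varphi)$ when the average of $\varphi$ is prescribed. Two questions arise. Is $\boldsymbol B$ the minimal locally concave majorant $\mathfrak B$ of $f$? How can it be computed?

The memoir [1] answers both questions for unbounded planar domains with $C^3$ boundaries (Theorem 2.2.7 there and the list of results following it). It assumes that $f\in C^2$ and that the torsion of the graph of $f$ changes sign finitely many times. We answer them for Borel functions $f$. The evolution of foliations used in [1] is replaced by a single equation on the free boundary.

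### 1.1. BMO case

The ball of radius $\varepsilon$ in BMO with the quadratic norm corresponds to the domain $\{x_1^2\le x_2\le x_1^2+\varepsilon^2\}$. Here our results read as follows.

**Theorem 1.1.** *Let $f\colon\mathbb R\to\mathbb R$ be Borel and bounded from below.*

1. *The Bellman function is finite if and only if $f(t)\le e^{|t|/\varepsilon}\rho(t)^2$ for some Lipschitz function $\rho\in L^2(\mathbb R)$.*
2. *In this case $a(s)=\boldsymbol B(s,s^2+\varepsilon^2)$ is the only function with locally Lipschitz derivative that satisfies $a(s)=o(e^{|s|/\varepsilon})$ at $\pm\infty$ and*
$$a''(s)=2\inf_{|h|<\varepsilon}\frac{a(s)+ha'(s)-f(s+h)}{\varepsilon^2-h^2}\quad\text{a.e.}\tag{1.1}$$
3. *If, moreover, $f$ is upper semicontinuous, the supremum is attained at every point by a monotone function.*

For example, if $f\ge0$ vanishes off the integers, the criterion becomes $\sum_k\big(f(k)e^{-|k|/\varepsilon}\big)^{3/2}<\infty$.

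### 1.2. Earlier work

The first Bellman functions of this type were found in [7, 8]. The theory for regular $f$ on BMO is developed in [2].

Stolyarov and Zatitskiy [3] proved $\boldsymbol B=\mathfrak B$ for locally bounded Borel $f$ bounded from below, on unbounded planar domains with strictly convex boundaries and $C^2$ free boundary. In [5] they treated all dimensions, for lower semicontinuous $f$ and $C^2$ free boundary, but only at points off the free boundary. They suggested that the identity should hold on it as well. Theorem 2.3 confirms this and removes the smoothness and semicontinuity assumptions.

Dobronravov [6] showed that the domain of a general minimal locally concave function is covered by simplices on which the function is affine. In our planar setting, Theorem 2.4 computes these sets. A sufficient condition for finiteness appears in [3], and a criterion under the torsion assumption in [1, Section 5.4]; see also [2, Section 6.1]. We are not aware of an earlier criterion for general $f$.

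Several tools are borrowed:

- The splitting of intervals in a slightly larger domain comes from [7, 8, 3].
- The homogenization in Lemma 3.5 comes from [4].
- Lemma 3.1 is a form of the hereditary principle of [3, 6].
- The choice of phase in Subsection 3.3 is the cycle lemma [9].
- Invariance of the class under monotone rearrangement is known [10, 3]; we recover it along the way.
- The majorant in Section 6 is a tangent domain candidate of [1], with nonsmooth data.

### 1.3. Description of exposition

Section 2 contains the setting and the statements. Section 3 proves the coincidence theorem, and Section 4 treats distributions and optimizers. The equation is derived in Section 5. Section 6 is devoted to finiteness and to Theorem 1.1.

### 1.4. Related questions

We derive the equation only when the free boundary has no corners. We do not prove that optimizers exist on bounded domains, and on general strips we prove it under a growth assumption. For the regular data of [1], the algorithm given there remains more explicit than our equation and also describes the dependence on the domain.

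## 2. Setting and main results

### 2.1. Domains

Let $d\ge2$. Let $\Xi_0,\Xi_1\subset\mathbb R^d$ be nonempty open convex sets with $\operatorname{cl}\Xi_1\subset\Xi_0$. Put
$$\Omega=\operatorname{cl}\Xi_0\setminus\Xi_1,\qquad \Omega^*=\Omega\setminus\partial\Xi_1 .$$
We call $\partial\Xi_0$ the *fixed boundary* and $\partial\Xi_1$ the *free boundary*. An affine function $\ell$ is *supporting* if it is negative on $\Xi_1$ and vanishes somewhere on $\partial\Xi_1$. Its *cap* is $\operatorname{cl}\Xi_0\cap\{\ell\ge0\}$. The following condition is always assumed.

**Condition 2.1.** All caps are compact.

For strictly convex sets this is the cone condition of [3, 5]. Every segment in $\Omega$ lies in a cap. Every point of $\Omega$ lies on a chord of $\Xi_0$ contained in $\Omega$, and the same is true for $\Omega^*$. We fix an affine function $\Lambda\ge0$ on $\operatorname{cl}\Xi_0$ with compact sublevel sets there, for instance $\mathrm{const}-\ell$. Then $|x|\le C(1+\Lambda(x))$ on $\operatorname{cl}\Xi_0$.

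The computational results need more.

**Condition 2.2.** We have $d=2$, both sets are strictly convex, and every point of $\partial\Xi_0$ lies on two supporting lines of $\Xi_1$.

Under this condition we call $\Omega$ an *annulus* if it is bounded and a *strip* otherwise. The domains of [1] are strips, after the projective transform used there when the fixed boundary has a finite endpoint.

Let $n_\theta=(\cos\theta,\sin\theta)$ and $\tau_\theta=(-\sin\theta,\cos\theta)$. The outer normals $n_\theta$ of $\Xi_1$ are parametrized by a set $\Theta$, which is a circle for an annulus and an open interval for a strip. Let $w_\theta\in\partial\Xi_1$ be the point with normal $n_\theta$, and let $S(\theta)$ be the arc length. Put
$$\ell_\theta(x)=\langle x-w_\theta,n_\theta\rangle,\qquad \xi_\theta(x)=\langle x-w_\theta,\tau_\theta\rangle .$$
Since $dw=\tau\,dS$, for fixed $x$ we have
$$d\ell_\theta=\xi_\theta\,d\theta,\qquad d\xi_\theta=-dS-\ell_\theta\,d\theta.\tag{2.1}$$

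The cap $C_\theta$ of $\ell_\theta$ meets the fixed boundary in an arc $\Gamma_\theta$ running from $p_\theta$ to $q_\theta$, where $\xi_\theta(p_\theta)<0<\xi_\theta(q_\theta)$. We write $\preceq$ for the corresponding order on the fixed boundary. The maps $p,q\colon\Theta\to\partial\Xi_0$ are increasing homeomorphisms. For $x\in\Omega$, the set
$$\Theta(x)=\{\theta: x\in C_\theta\}=[\theta_-(x),\theta_+(x)]$$
is a compact arc shorter than $\pi$.

### 2.2. Extremal problem

We write $\langle\varphi\rangle_J$ for the average of $\varphi$ over $J$. A *test function* for $x$ is a summable $\varphi\colon I=[0,1]\to\partial\Xi_0$ such that $\langle\varphi\rangle_I=x$ and $\langle\varphi\rangle_J\in\Omega$ for all intervals $J\subset I$.

Throughout, $f\colon\partial\Xi_0\to\mathbb R$ is Borel and locally bounded from below, and $f_\pm=\max(\pm f,0)$. We set
$$\boldsymbol B(x)=\sup\langle f(\varphi)\rangle_I ,$$
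where the supremum is over the test functions for $x$ with $f_-(\varphi)$ summable. A function with values in $(-\infty,+\infty]$ is *locally concave* if it is concave on every segment in its domain. The least locally concave function on $\Omega$ that majorizes $f$ on $\partial\Xi_0$ is denoted by $\mathfrak B$.

### 2.3. Description of results

**Theorem 2.3.**

1. *Let $f$ be bounded from below by an affine function. Then $\boldsymbol B=\mathfrak B$ on $\Omega^*$ and at all exposed points of $\operatorname{cl}\Xi_1$. If $d=2$ or $\Xi_1$ is strictly convex, then $\boldsymbol B=\mathfrak B$ on all of $\Omega$.*
2. *For $d=3$ there are a domain, a Lipschitz function $f$, and a point of the free boundary at which $\boldsymbol B<\mathfrak B$.*
3. *On a strip, $\boldsymbol B=\mathfrak B$ for every $f$ locally bounded from below.*

Under Condition 2.2 consider the system
$$da=u\,dS,\qquad -u'(\theta)=c(\theta):=\sup_{y\in\partial\Xi_0,\ \ell_\theta(y)>0}\frac{f(y)-a(\theta)-u(\theta)\xi_\theta(y)}{\ell_\theta(y)}.\tag{2.2}$$
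A pair $(a,u)$ of functions on $\Theta$ is a *solution* if $u$ is locally Lipschitz, $da=u\,dS$, and $-u'=c$ a.e. It is a *supersolution* if the last relation is replaced by $-u'\ge c$. We put
$$T_\theta=a(\theta)+u(\theta)\xi_\theta,\qquad L_\theta=T_\theta+c(\theta)\ell_\theta .$$
The graph of $T_\theta-u'\ell_\theta$ is the osculating plane of the curve $(w_\theta,a(\theta))$. The equation asks this plane to be the lowest one that contains the tangent line and passes over the graph of $f$ in the cap.

**Theorem 2.4.** *Assume Condition 2.2, and let the free boundary be $C^1$.*

1. *The function $\boldsymbol B$ is finite if and only if (2.2) has a supersolution. In this case $a(\theta)=\boldsymbol B(w_\theta)$ and $u=da/dS$ form a solution, and $a\le\tilde a$ for every supersolution $(\tilde a,\tilde u)$. On an annulus there is no other solution.*
2. *Let $\boldsymbol B$ be finite and $f$ upper semicontinuous. The sets $K_\theta=\{y\in\Gamma_\theta: L_\theta(y)=f(y)\}$ are nonempty and compact, and $\boldsymbol B=L_\theta$ on $\operatorname{conv}(\{w_\theta\}\cup K_\theta)$. Every other point of $\Omega$ lies in the convex hull of a subarc of some $\Gamma_\theta$ joining two neighboring points of $K_\theta$. On that convex hull, $\boldsymbol B$ is the usual concave envelope of the restriction of $f$ to the subarc.*

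Semicontinuity is no restriction in part 2. Passing to the upper semicontinuous envelope of $f$ does not change $\mathfrak B$ off the fixed boundary, because near that boundary $\Omega$ is convex and $\mathfrak B$ may be replaced by its closure.

**Theorem 2.5.** *Let $\Omega$ be a strip.*

1. *Let $\mu$ be a probability measure on $\partial\Xi_0$ with barycenter in $C_{\theta_0}$. It is the distribution of a test function if and only if*
$$\int_{y\succeq p_\theta}\ell_\theta\,d\mu\ge0\quad(\theta\ge\theta_0),\qquad \int_{y\preceq q_\theta}\ell_\theta\,d\mu\ge0\quad(\theta\le\theta_0).\tag{2.3}$$
*The test function may then be taken monotone.*
2. *Let $f$ be upper semicontinuous. Suppose that $f_+(y)+|y|=o(f_1(y))$ at infinity for some $f_1\ge0$ with finite Bellman function. Then every point has a monotone optimizer.*

In the BMO case, part 1 says the following. A random variable $X$ with mean $m$ is distributed as a function of norm at most $\varepsilon$ if and only if $\operatorname{Var}X\le\varepsilon^2$,
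$$\mathbb E(X-\lambda)_+^2\le2\varepsilon\,\mathbb E(X-\lambda)_+\qquad(\lambda\ge m-\varepsilon),$$
and the same inequalities hold for $-X$ and its mean.

For the last result, let $\Omega$ be a strip with $C^1$ free boundary. Let its fixed boundary be the graph $y(t)=(t,\chi(t))$, where $\chi\in C^2$ and $\chi''>0$. Define $\theta(t)$ by $p_{\theta(t)}=y(t)$. Let $r(t)$ and $\kappa(t)$ be the horizontal length and the slope of the segment $[y(t),w_{\theta(t)}]$. Put
$$k=\kappa-\chi',\qquad U(t)=\exp\Big(-\int^t\frac{ds}{r(s)}\Big),\qquad E=\frac Ur,\qquad \beta=\frac1{kU}.$$
We say that $f$ is *tame at the right end* if, near that end, $f(y(t))$ has a majorant $g$ satisfying, for some constant $A$,
$$(\beta g')'\le A\beta^2\chi'',\qquad \sup Eg<\infty,\qquad \int g\,|dE|<\infty.\tag{2.4}$$
The first inequality means that $g-A\Psi$ is concave in the variable $\int dt/\beta$, where $(\beta\Psi')'=\beta^2\chi''$. Hence, for each $A$, it suffices to test one explicit function: $A\Psi$ plus the concave envelope of $f-A\Psi$ in that variable. Tameness at the left end is defined by reflection.

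**Theorem 2.6.** *On such a strip, the Bellman function of $f\ge0$ is finite if and only if $f$ is locally bounded and tame at both ends.*

## 3. The coincidence theorem

### 3.1. Surgery on locally concave functions

**Lemma 3.1.** *Let $G$ be finite and locally concave on a set $\omega$. Let $H$ be finite and locally concave on a relatively closed set $D\subset\omega$, with $H\ge G$ on the relative boundary of $D$. Then the function equal to $\min(G,H)$ on $D$ and to $G$ elsewhere is locally concave. In particular, if $G=\mathfrak B$ and $H\ge f$ on $D\cap\partial\Xi_0$, then $\mathfrak B\le H$ on $D$.*

*Proof.* Take a segment in $\omega$, and let $z$ be the affine function that agrees with the new function at its endpoints. Then $G\ge z$ on the segment. At both ends of each component of its intersection with $D$ we have $H\ge z$. Hence $H\ge z$ on that component. ∎

We turn to Theorem 2.3(1). Adding an affine function, we assume $f\ge0$. An increasing limit of locally concave functions is locally concave, so $\mathfrak B$ commutes with increasing limits of the data. So does $\boldsymbol B$, by monotone convergence. We may therefore assume $0\le f\le N$, and then $0\le\mathfrak B\le N$.

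Place the origin in $\Xi_1$, and let $\nu$ be the Minkowski functional of $\Xi_1$. Put
$$f_R=\min(f,R-\Lambda),\qquad \Omega_\delta=\{x\in\operatorname{cl}\Xi_0:\nu(x)>(1+\delta)^{-1}\}.$$

**Lemma 3.2.** *Let $G\colon\Omega^*\to[0,N]$ be locally concave, let $G\ge f$ on $\partial\Xi_0$, and let $R,\eta>0$. For all small $\delta>0$ there is a finite locally concave function $G_\delta\ge-\Lambda$ on $\Omega_\delta$ such that $G_\delta\ge f_R$ on $\partial\Xi_0$ and*
$$\limsup_{\delta\to0}G_\delta(x)\le\eta+\begin{cases}G(x),&x\in\Omega^*,\\ \limsup_{\delta\to0}G((1+\delta)x),&x\in\partial\Xi_1.\end{cases}$$

*Proof.* Let $K=\operatorname{cl}\Xi_0\cap\{\Lambda\le R\}$. Choose $r>0$ with $K\cap\{\nu\le1+3r\}\subset\Xi_0$, and then $\lambda>0$ with $\lambda|1+2r-\nu|\le\eta/2$ on $K$. Put
$$G_1(x)=G((1+\delta)x)+\tfrac\eta2,\qquad G_2(x)=G(x)+\tfrac\eta2+\lambda(1+2r-\nu(x)).$$
Both functions are locally concave. For small $\delta$, the first is defined on $K\cap\Omega_\delta\cap\{\nu\le1+3r\}$.

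The layer $K\cap\{1+r\le\nu\le1+3r\}$ is a compact subset of the interior of $\Omega$, where $G$ is continuous. So, for small $\delta$, we have $G_1<G_2$ on its side $\nu=1+r$ and $G_2<G_1$ on its side $\nu=1+3r$.

Define $H$ on $K\cap\Omega_\delta$ as $G_1$ for $\nu<1+r$, as $\min(G_1,G_2)$ on the layer, and as $G_2$ for $\nu>1+3r$. Near each point $H$ coincides with $G_1$, $G_2$, or their minimum. Thus $H$ is locally concave. Moreover, $H\ge0$, and $H=G_2\ge f$ on $K\cap\partial\Xi_0$.

Set $G_\delta=\min(H,R-\Lambda)$ on $K\cap\Omega_\delta$ and $G_\delta=R-\Lambda$ elsewhere. This function is locally concave by Lemma 3.1, and the stated bounds follow from the construction. ∎

**Lemma 3.3.** *Let $x\in\partial\Xi_1$. Suppose that $x$ is exposed or $d=2$. Then $\limsup_{\delta\to0}\mathfrak B((1+\delta)x)\le\mathfrak B(x)$. Moreover, for some supporting $\ell$, the number $\mathfrak B(x)$ is a limit of numbers $\alpha\mathfrak B(x')+(1-\alpha)\mathfrak B(x'')$, where $x=\alpha x'+(1-\alpha)x''$, $0<\alpha<1$, and $x',x''\in\Omega^*\cap\{\ell=0\}$.*

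*Proof.* Choose $\ell$ so that the face $F=\operatorname{cl}\Xi_1\cap\{\ell=0\}$ contains $x$ and is a point or, for $d=2$, a segment. The function $\mathfrak B$ is concave on $Z=\Omega\cap\{\ell=0\}$. Hence there is an affine $P$ equal to $\mathfrak B$ at the extreme points of $F$, with $P\ge\mathfrak B$ on $Z\setminus F$ and $P\le\mathfrak B$ on $F$.

Let $V\subset\Xi_0$ be a compact convex neighborhood of $F$, and let $D=V\cap\{\ell\ge0\}$. The relative boundary of $D$ in $\Omega$ contains no non-extreme points of $F$. The function $\mathfrak B$ is continuous on the compact set $\partial V\cap\{\ell\ge0\}$. Therefore, for each $\eta>0$ there is $M$ with $P+\eta+M\ell\ge\mathfrak B$ on the relative boundary of $D$. By Lemma 3.1, this inequality holds on all of $D$.

This gives the first assertion, and also $\mathfrak B(x)=P(x)$. For the second assertion, let $x'$ and $x''$ approach $F$ from opposite sides along a line in $\{\ell=0\}$ containing $F$. ∎

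### 3.2. The upper bound

**Lemma 3.4.** *Let $H\ge0$ be finite and locally concave on $\Omega_\delta$. Let $h$ be Borel, with $0\le h\le H$ on $\partial\Xi_0$. Then $\langle h(\varphi)\rangle_I\le H(\langle\varphi\rangle_I)$ for every test function $\varphi$ with $h(\varphi)$ summable.*

*Proof.* The closed convex set $W=\{\nu\le(1+\delta)^{-1}\}$ lies at a positive distance $\varrho$ from $\Omega$. Fix $\sigma>0$. Choose $\sigma'\in(0,\sigma/2)$ so that removing an end piece of length $\sigma'$ from an interval of length at least $\sigma$ changes the average of $\varphi$ by less than $\varrho$.

Let $J=[t_0,t_1]$ have length at least $\sigma$, and let $x=\langle\varphi\rangle_J$. For $t\in[t_0+\sigma',t_1-\sigma']$, let $x_-(t)$ and $x_+(t)$ be the averages over $[t_0,t]$ and $[t,t_1]$. Consider the two sets
$$\{t:[x,x_\pm(t)]\cap W\ne\varnothing\}.$$
They are closed. They are disjoint, since $W$ is convex and $x\notin W$. Each misses an endpoint of the range of $t$. By connectedness, some $t$ belongs to neither, and for this $t$ we have $[x_-(t),x_+(t)]\subset\Omega_\delta$.

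After finitely many such splittings we obtain a partition of $I$ of mesh less than $\sigma$ for which
$$H(\langle\varphi\rangle_I)\ge\sum_J|J|\,H(\langle\varphi\rangle_J).$$
By Fatou's lemma, it remains to show that $\liminf H(\langle\varphi\rangle_J)\ge h(\varphi(t))$ as $J$ shrinks to a common Lebesgue point $t\in J$ of $\varphi$ and $h(\varphi)$.

Let $V\subset\Omega$ be a convex relative neighborhood of $y=\varphi(t)$. Put $J'=\{s\in J:\varphi(s)\in V\}$ and $z=\langle\varphi\rangle_{J'}$. Then $|J'|/|J|\to1$ and $z\to y$. Jensen's inequality on $V$ gives
$$H(z)\ge\langle h(\varphi)\rangle_{J'}\to h(y).$$
Fix $\eta\in(0,1)$ and write $\langle\varphi\rangle_J=(1-\eta)z+\eta z'$. As soon as $|J\setminus J'|\le\eta|J|$, we have $z'\in\operatorname{cl}\Xi_0$. Also $z'\to y$. So eventually $z'\in V$ and $H(\langle\varphi\rangle_J)\ge(1-\eta)H(z)$. Let $\eta\to0$. ∎

Apply Lemma 3.2 to $G=\mathfrak B$, and Lemma 3.4 to $H=G_\delta+\Lambda$ and $h=f_R+\Lambda$. We get $\langle f_R(\varphi)\rangle_I\le G_\delta(x)$ for every test function for $x$. Let $\delta\to0$, using Lemma 3.3 on the free boundary. Then let $\eta\to0$ and $R\to\infty$. This proves $\boldsymbol B\le\mathfrak B$ at the points listed in Theorem 2.3(1).

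### 3.3. The lower bound

Let $\mathcal P$ be the class of bounded measurable $1$-periodic functions $\psi\colon\mathbb R\to\partial\Xi_0$ whose averages over all intervals stay at a positive distance from $\Xi_1$. For $x\in\Omega^*$, let $\boldsymbol B^\circ(x)$ be the supremum of $\langle f(\psi)\rangle_I$ over $\psi\in\mathcal P$ with mean $x$. Two-valued functions built from chords show that $0\le\boldsymbol B^\circ\le N$. Clearly $\boldsymbol B^\circ\le\boldsymbol B$, and $\boldsymbol B^\circ\ge f$ on $\partial\Xi_0$.

**Lemma 3.5.** *The function $\boldsymbol B^\circ$ is locally concave on $\Omega^*$.*

*Proof.* Let $\psi_0,\psi_1\in\mathcal P$ have means $x_0,x_1$ with $[x_0,x_1]\subset\Omega^*$, and let $0<\alpha<1$. Divide $(0,\alpha)$ into consecutive intervals $I_j$, $j\in\mathbb Z$, of lengths proportional to $\lambda^{|j|}$, where $\lambda<1$. Put a rescaled period of $\psi_0$ on each of them. Do the same with $\psi_1$ on $(\alpha,1)$, and extend periodically. The resulting function $\psi$ has the mixed distribution. It suffices to check that $\psi\in\mathcal P$.

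Fix $m$ and let $J\subset(0,\alpha)$. If $J$ meets at most $m$ of the $I_j$, then $\langle\psi\rangle_J$ is within $O(1-\lambda^m)$ of an average of $\psi_0$ over an interval. Otherwise the incomplete periods occupy a fraction at most $2/(\lambda+\dots+\lambda^{m-1})$ of $J$, and $\langle\psi\rangle_J$ is correspondingly close to $x_0$. The same holds on $(\alpha,1)$ with $\psi_1$ and $x_1$.

Any other interval is a union of intervals of the second kind, so its average is close to $[x_0,x_1]$. Take $m$ large and then $\lambda$ close to $1$. ∎

Apply Lemma 3.2 to $G=\boldsymbol B^\circ$. The restriction of $G_\delta$ to $\Omega$ is a locally concave majorant of $f_R$. Hence the minimal such majorant does not exceed $\boldsymbol B^\circ$ on $\Omega^*$. Letting $R\to\infty$, we obtain
$$\mathfrak B\le\boldsymbol B^\circ\le\boldsymbol B\quad\text{on }\Omega^*.$$

Now take $x,x',x'',\alpha,\ell$ as in Lemma 3.3, and take $\psi',\psi''\in\mathcal P$ with means $x',x''$. The primitives of $\ell(\psi')$ and $\ell(\psi'')$ are periodic. Choose a period of $\psi'$ that ends at a maximum point of the first primitive. Choose a period of $\psi''$ that starts at a minimum point of the second. Rescale these periods to $[0,\alpha]$ and $[\alpha,1]$, and concatenate them into a function $\varphi$. Then
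$$\int_s^\alpha\ell(\varphi)\ge0,\qquad\int_\alpha^t\ell(\varphi)\ge0\qquad(s\le\alpha\le t).$$
So the averages over intervals containing $\alpha$ lie in the cap of $\ell$. All other averages are averages of $\psi'$ or $\psi''$. Thus $\varphi$ is a test function for $x$, and
$$\boldsymbol B(x)\ge\alpha\mathfrak B(x')+(1-\alpha)\mathfrak B(x'').$$
Lemma 3.3 completes the proof of Theorem 2.3(1).

### 3.4. A flat face

We prove Theorem 2.3(2). Let
$$\Xi_0=\{|x|<2\},\qquad \Xi_1=\{x_1^2+x_2^2<1,\ 0<x_3<1\}.$$
Let $z_1,z_2,z_3$ be the vertices of an equilateral triangle inscribed in the unit circle. Put $Y=\{(z_j,\pm\sqrt3)\}$ and $f=-\operatorname{dist}(\cdot,Y)$. Concavity along the three vertical chords, and then in the plane $x_3=0$, gives $\mathfrak B(0)=0$.

Suppose that test functions $\varphi$ for the origin make $\langle f(\varphi)\rangle_I$ arbitrarily close to $0$. Their horizontal components then converge in distribution to the uniform measure on $\{z_1,z_2,z_3\}$. Since $2/5>1/3$, eventually the horizontal average over every interval of length at least $2/5$ lies in the open unit disc.

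For such a function put $Z(t)=\int_0^t\varphi_3$. Then $Z(t)/t\notin(0,1)$ for $t\ge2/5$, and $Z(1)=0$. By continuity, $Z\le0$ on $[2/5,1]$. The intervals $[t,1]$ show in the same way that $Z\ge0$ on $[0,3/5]$. Hence $\varphi_3=0$ a.e. on $[2/5,3/5]$, and $\langle f(\varphi)\rangle_I\le-\sqrt3/5$. This is a contradiction, so $\boldsymbol B(0)<0$. ∎

## 4. Distributions and optimizers

We assume Condition 2.2 from now on. The continuity statement below is essentially contained in [3].

**Lemma 4.1.** *A locally concave function $G$ on $\Omega$ is either finite, or infinite everywhere off the fixed boundary. In the first case it is continuous off the fixed boundary.*

*Proof.* The value $+\infty$ spreads to the interior of any cap in which it occurs. It then spreads to all caps, since neighboring caps overlap, and along the tangents to the free boundary.

Let $G$ be finite, and let $x_j\to x\in\partial\Xi_1$. Let $e_j$ be a unit tangent vector at the point of $\operatorname{cl}\Xi_1$ nearest to $x_j$, orthogonal to the vector joining the two points. Passing to a subsequence, we assume $e_j\to e$. For small $r>0$,
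$$\tfrac12\big(G(x_j-re_j)+G(x_j+re_j)\big)\le G(x_j)\le2G(x_j+re_j)-G(x_j+2re_j).$$
The points $x\pm re$ and $x+2re$ are interior points of $\Omega$. Let $j\to\infty$, and then $r\to0$. ∎

In the rest of this section $\Omega$ is a strip. Define
$$H_\theta(x)=\begin{cases}0,&\theta_+(x)<\theta,\\-\ell_\theta(x),&\text{otherwise.}\end{cases}\tag{4.1}$$
This function is locally concave: apply Lemma 3.1 with $G=-\ell_\theta$, $H=0$, and $D$ the closure of $\{\theta_+<\theta\}$. It is bounded from below, and on the fixed boundary it equals $-\ell_\theta\mathbf 1_{\{y\succeq p_\theta\}}$.

*Proof of Theorem 2.5(1).* If $\theta\ge\theta_0$, then $H_\theta\le0$ on $C_{\theta_0}$. So Theorem 2.3(1), applied to the boundary values of $H_\theta$, gives the first inequality in (2.3). The second is symmetric.

Conversely, assume (2.3), and let $\varphi$ be non-decreasing with distribution $\mu$. Take an interval $J\subset(0,1)$ with $J$ closed, and let $y_1\preceq y_2$ be the values of $\varphi$ at its ends. It suffices to find $\theta$ with $\int_J\ell_\theta(\varphi)\ge0$; the remaining intervals follow by continuity.

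Suppose $y_1\succeq p_{\theta_0}$, and take $\theta\ge\theta_0$ with $p_\theta=y_1$. If $y_2\preceq q_\theta$, the integrand is nonnegative on $J$. Otherwise $\ell_\theta(\varphi)\mathbf 1_{\{\varphi\succeq p_\theta\}}\le0$ off $J$, and (2.3) applies.

The case $y_2\preceq q_{\theta_0}$ is symmetric. In the remaining case $\ell_{\theta_0}(\varphi)\le0$ off $J$, while its integral over $I$ is nonnegative. ∎

*Proof of Theorem 2.3(3).* A segment in $\Omega$ lies in some cap $C_{\theta_0}$, and conditions (2.3) are linear in $\mu$. Hence $\boldsymbol B$ is locally concave, and so $\boldsymbol B\ge\mathfrak B$. On the fixed boundary $\boldsymbol B=f$. By Lemma 4.1 it remains to prove $\int f\,d\mu\le\mathfrak B(x)$ when $\mathfrak B$ is finite, $x\notin\partial\Xi_0$, and $\mu$ is the distribution of a test function for $x$ with $f_-\in L^1(\mu)$.

First let $\mu$ be supported in $\{\Lambda<R\}$. Concavity along chords shows that $\mathfrak B$ is bounded from below on $K=\Omega\cap\{\Lambda\le R\}$, say by $m$. Put $P=m+M(R-\Lambda)$ with $M>0$. By Lemma 3.1, the function equal to $\min(\mathfrak B,P)$ on $K$ and to $P$ elsewhere is locally concave. It has an affine minorant. Theorem 2.3(1) therefore gives $\int\min(f,P)\,d\mu\le\mathfrak B(x)$. Let $M\to\infty$.

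In general, fix $\theta_0\in\Theta(x)$ and an arc $[y_-,y_+]\supset\Gamma_{\theta_0}$. Move the mass lying outside this arc to the nearer endpoint. The function $\ell_\theta$ decreases along the fixed boundary as one moves away from $\Gamma_\theta$. Hence the barycenter stays in $C_{\theta_0}$, and each integral in (2.3) either does not decrease or acquires a nonnegative integrand. The previous case thus applies to the truncated measure.

We may let $y_+$ tend to the right end so that $f_-(y_+)\,\mu\{y\succ y_+\}\to0$. Indeed, otherwise $d\mu(y)/\mu\{y'\succ y\}$ would be integrable near that end, whereas its integral over every tail is at least $1$. Choose $y_-$ in the same way. The barycenters converge to $x$, and Lemma 4.1 allows us to pass to the limit. ∎

*Proof of Theorem 2.5(2).* Take a maximizing sequence of distributions $\mu_j$ for $x$. The integrals $\int f_1\,d\mu_j$ are bounded, so $|y|$ and $f_+$ are uniformly integrable. A subsequence converges weakly to a measure $\mu$ with barycenter $x$. This measure satisfies (2.3), since the integrands there are continuous and grow at most linearly. Upper semicontinuity gives $\int f\,d\mu\ge\boldsymbol B(x)$. Part 1 provides the optimizer. ∎

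## 5. The equation on the free boundary

In this section the free boundary is $C^1$. Thus $S$ is strictly increasing and $\Theta(w_\theta)=\{\theta\}$. By Theorem 2.3 we may work with $\mathfrak B$.

### 5.1. Supersolutions

**Proposition 5.1.** *If $(a,u)$ is a supersolution, then $c$ is lower semicontinuous and locally bounded, and*
$$G_a(x)=\min_{\theta\in\Theta(x)}L_\theta(x)$$
*is a locally concave majorant of $f$ with $G_a(w_\theta)=a(\theta)$.*

*Proof.* As a supremum of continuous functions, $c$ is lower semicontinuous. It is at most $-u'$ a.e., so it is locally bounded, and the minimum is attained. By definition $L_\theta\ge f$ inside $\Gamma_\theta$. At an endpoint of $\Gamma_\theta$ the same inequality follows by a limit from neighboring $\theta$.

Let $[x_0,x_1]\subset\Omega$, and let $z$ be the affine function on this segment with $z(x_i)=G_a(x_i)$. We must show that $L_\theta(x)\ge z(x)$ for $x\in(x_0,x_1)$ and $\theta\in\Theta(x)$. This is clear if $C_\theta$ contains both endpoints.

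Suppose $x_0\notin C_\theta$. Some cap contains the whole segment. So, up to reflection, there is an arc $[\theta_*,\theta]\subset\Theta(x)$ such that $C_{\theta_*}$ contains the segment and $x_0\notin C_\vartheta$ for $\vartheta\in(\theta_*,\theta]$.

Put $e=x_0-x_1$. For these $\vartheta$, let $x_\vartheta=x_1+m(\vartheta)e$ be the zero of $\ell_\vartheta$ on $(x_0,x]$. The function $m$ is bounded away from zero. Since $[\theta_*,\vartheta]\subset\Theta(x_\vartheta)$, formula (2.1) gives $\xi_\vartheta(x_\vartheta)\le0$. Therefore
$$m'=-\xi_\vartheta(x_\vartheta)/\partial_e\ell_\vartheta\le0.$$

For a fixed argument, (2.1) gives $dT_\vartheta=(u'\xi_\vartheta-u\ell_\vartheta)\,d\vartheta$. Hence $\omega(\vartheta)=(T_\vartheta-z)(x_\vartheta)$ is locally Lipschitz, and a.e.
$$\omega'=(u'+c)\,\xi_\vartheta(x_\vartheta)+m'\,\partial_e(L_\vartheta-z).$$
The first term is nonnegative. Since $L_\vartheta(x_1)\ge z(x_1)$, we have $\partial_e(L_\vartheta-z)\le\omega/m$. Thus $\omega'\ge m'\omega/m$, that is, $\omega/m$ is non-decreasing.

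As $\vartheta\downarrow\theta_*$, the limit points of $x_\vartheta$ lie on the segment and on the line $\ell_{\theta_*}=0$. At such points $T_{\theta_*}=L_{\theta_*}\ge z$. It follows that $\omega(\theta)\ge0$. So $L_\theta\ge z$ at $x_\theta$ and at $x_1$, and hence at $x$. ∎

**Lemma 5.2.** *If $(a_1,u_1)$ is a solution and $(a_2,u_2)$ is a supersolution, then $a_1-a_2$ has no positive local maximum.*

*Proof.* At such a point $u_1=u_2$. For nearby $\theta$, the difference of the two functions $T_\theta$ is then bounded from below on $C_\theta$ by a positive constant. Hence $c_1<c_2$, and $(u_1-u_2)'\ge c_2-c_1>0$ a.e. nearby. This makes the point a strict local minimum, a contradiction. ∎

### 5.2. The trace of the minimal function

Let $\mathfrak B$ be finite, and put $a(\theta)=\mathfrak B(w_\theta)$.

**Lemma 5.3.** *The function $a$ is locally Lipschitz in arc length and has a right derivative $u$ with respect to it everywhere. Moreover:*

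1. *locally, $u-M\theta$ is non-increasing for some $M$, and $-u'\ge c$ wherever $u'$ exists;*
2. *$c$ is locally bounded;*
3. *$\mathfrak B\le T_\theta$ on the chord $[p_\theta,q_\theta]$.*

*Proof.* Fix $y\in\Omega^*$. On the sector formed by the rays from $y$ through the points $w_\theta$, $\theta\in\Theta(y)$, define
$$G^y\big(y+\lambda(w_\theta-y)\big)=(1-\lambda)\mathfrak B(y)+\lambda a(\theta),\qquad\lambda\ge0.$$
We claim that $G^y$ is concave.

Take $\theta_1<\theta_2$ inside $\Theta(y)$. Let $Q$ be the affine function equal to $\mathfrak B$ at $y,w_{\theta_1},w_{\theta_2}$. Consider the curvilinear triangle formed by the segments $[y,w_\theta]$, $\theta_1\le\theta\le\theta_2$. On it $\mathfrak B$ is lower semicontinuous: this follows from Lemma 4.1, and at $y$ from $\mathfrak B\ge G^y$.

Every point of the triangle other than a vertex is interior to a segment in the triangle. So, for $\eta>0$, the function $\mathfrak B-Q-\eta|x|^2$ attains its minimum at a vertex. Letting $\eta\to0$, we get $a(\theta)\ge Q(w_\theta)$ for $\theta_1\le\theta\le\theta_2$. The claim follows by homogeneity.

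The claim gives the regularity of $a$. It also shows that, when $\ell_\theta(y)>0$, the function
$$Q_\theta=T_\theta+c_y(\theta)\ell_\theta,\qquad c_y(\theta)=\frac{\mathfrak B(y)-T_\theta(y)}{\ell_\theta(y)},$$
supports $G^y$ along the ray through $w_\theta$.

For $\vartheta>\theta$ close to $\theta$, the difference $Q_\vartheta-Q_\theta$ vanishes at $y$, is nonnegative at $w_\theta$, and is nonpositive at $w_\vartheta$. The vector $\tau_\vartheta$ is a positive combination of $w_\vartheta-y$ and $y-w_\theta$. So the difference does not increase in the direction $\tau_\vartheta$, which means
$$u(\vartheta)\le u(\theta)\cos(\vartheta-\theta)-c_y(\theta)\sin(\vartheta-\theta).$$
Since $\mathfrak B\ge f$ on the fixed boundary, this proves (1).

If $\ell_\theta(y)>0$, then $\Theta(y)$ contains one of the points $\vartheta=\theta\pm\delta_0$. Here $\delta_0>0$ can be chosen locally uniformly in $\theta$, either for all $y\in\partial\Xi_0$ at once or for one fixed $y\in\Omega^*$. We have $Q_\theta(w_\vartheta)\ge a(\vartheta)$, and $\ell_\theta(w_\vartheta)$ is negative and bounded away from zero. Therefore $c_y(\theta)\le M$ locally uniformly. This proves (2), the lower bound being obvious.

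Finally, let $y\in(w_\theta,q_\theta]$. For $\vartheta$ slightly larger than $\theta$, the last bound gives $\mathfrak B(y)\le T_\vartheta(y)+M\ell_\vartheta(y)$. Let $\vartheta\downarrow\theta$ and use $u(\theta+)\le u(\theta)$. The other half of the chord is treated in the same way, with $u(\theta-)\ge u(\theta)$. ∎

The next lemma, a Perron-type argument, is where minimality is used.

**Lemma 5.4.** *There are no numbers $\theta_0,u_0,M$ and $\eta>0$ with both of the following properties:*

- *$\dfrac{u(\theta)-u_0}{\theta-\theta_0}\le-M-\eta$ for all $\theta\ne\theta_0$ near $\theta_0$;*
- *$c(\theta)\le M-\eta$ at points arbitrarily close to $\theta_0$ on each side.*

*Proof.* Suppose such numbers exist. Put $P_0=a(\theta_0)+u_0\xi_{\theta_0}+M\ell_{\theta_0}$, and write
$$P_0=b(\theta)+v(\theta)\xi_\theta+\gamma(\theta)\ell_\theta .$$
Then $db=v\,dS$, $\gamma(\theta_0)=M$, and $v(\theta)=u_0-M(\theta-\theta_0)+O((\theta-\theta_0)^2)$. So $v-u$ has the sign of $\theta-\theta_0$, and $b>a$ in a punctured neighborhood of $\theta_0$.

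Choose $\theta_1<\theta_0<\theta_2$ close to $\theta_0$ with $\gamma(\theta_i)\ge c(\theta_i)+\eta/2$. Put
$$P=P_0-\min_{i}(b-a)(\theta_i).$$
Then $P\ge L_{\theta_1}$ on $C_{\theta_1}\cap\{\xi_{\theta_1}\le0\}$, and $P\ge L_{\theta_2}$ on $C_{\theta_2}\cap\{\xi_{\theta_2}\ge0\}$.

At the remaining points of the arc from $p_{\theta_1}$ to $q_{\theta_2}$, the coordinate $\xi_{\theta_1}$ is small and $\ell_{\theta_1}$ is bounded away from zero. So $P\ge L_{\theta_1}$ there too, if the $\theta_i$ are close enough to $\theta_0$. Hence $P\ge f$ on the whole arc.

Let $D=\bigcup_{\theta_1\le\theta\le\theta_2}C_\theta$. Its relative boundary consists of the segments $[p_{\theta_1},w_{\theta_1}]$ and $[w_{\theta_2},q_{\theta_2}]$. On them $P\ge\mathfrak B$, by Lemma 5.3(3). Lemma 3.1 now gives $\mathfrak B\le P$ on $D$. But $P(w_{\theta_0})<a(\theta_0)$, a contradiction. ∎

### 5.3. Proof of Theorem 2.4

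Suppose $\mathfrak B$ is finite. If $u$ had a jump or a singular continuous part, then at some point the quotient in Lemma 5.4 would tend to $-\infty$ for a suitable $u_0$. This is impossible, since $c$ is locally bounded. So $u$ is locally absolutely continuous.

Almost every point is a point of differentiability of $u$ and of approximate continuity of $c$. At such points Lemma 5.4 excludes $-u'>c$. Together with Lemma 5.3, this gives $-u'=c$ a.e. In particular, $u$ is locally Lipschitz, and $(a,u)$ is a solution. The remaining assertions of part 1 follow from Proposition 5.1 and Lemma 5.2.

We pass to part 2. The function $L_\theta-f$ is nonnegative and lower semicontinuous on $\Gamma_\theta$, and its infimum is zero by the definition of $c$. So $K_\theta$ is nonempty and compact. On $C_\theta$ we have $\mathfrak B\le G_a\le L_\theta$. Concavity gives equality on $\operatorname{conv}(\{w_\theta\}\cup K_\theta)$.

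Let $D$ be the convex hull of a subarc joining neighboring points of $K_\theta$, and let $H$ be the concave envelope of $f$ on this subarc. On the bounding chord, $H\ge L_\theta=\mathfrak B$. Lemma 3.1 gives $\mathfrak B\le H$ on $D$, and concavity gives the reverse inequality.

It remains to see that these sets cover $\Omega$. The set $\{(\theta,y):y\in K_\theta\}$ is closed, since $c$ is lower and $f$ is upper semicontinuous. For $x\in\Omega^*$ and $\theta\in\Theta(x)$, let $y_\theta\in\Gamma_\theta$ be the point where the ray from $w_\theta$ through $x$ meets the fixed boundary. Then $y_\theta=q_\theta$ at $\theta_-(x)$, and $y_\theta=p_\theta$ at $\theta_+(x)$. The sets
$$\{\theta:\min K_\theta\preceq y_\theta\},\qquad\{\theta:\max K_\theta\succeq y_\theta\}$$
are closed and nonempty, and they cover $\Theta(x)$. Hence they intersect. For a common $\theta$, the segment $[w_\theta,y_\theta]$, which contains $x$, is covered by the sets described above. ∎

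## 6. When is the Bellman function finite?

### 6.1. Proof of Theorem 2.6

Differentiating the tangency condition gives $\kappa'=k/r$. Consequently,
$$U'=-E,\qquad dE=-\frac Er\,d(t+r),\qquad\beta'=\frac{\beta\chi''}k .$$
The first coordinate $t+r$ of $w_{\theta(t)}$ increases, so $E$ decreases.

We need two identities. First, let $db=v\,dS$, and put $h=b+v\,\xi_{\theta(t)}(y(t))$. Then $db=(b-h)\,d(t+r)/r$, that is,
$$d(Eb)=-h\,|dE|.\tag{6.1}$$
Second, if $L$ is affine and $h(t)=L(y(t))$, then direct differentiation gives
$$(\beta h')'=\beta^2\chi''E\,\big(L(w_{\theta(t)})-h\big).\tag{6.2}$$

*Necessity.* Let $\boldsymbol B$ be finite, and let $a\ge0$ be its trace. Put $g(t)=G_a(y(t))$. This function is lower semicontinuous and locally bounded, and it majorizes $f$. Moreover, $g(t)\le T_{\theta(t)}(y(t))$. By (6.1), near the right end we have
$$E(t)\,a(\theta(t))\le C,\qquad\int g\,|dE|\le C.\tag{6.3}$$

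Given $t$, choose $s<t$ with $q_{\theta(s)}=y(t)$. Since $T_{\theta(s)}(y(s))\ge0$, we have $a(\theta(s))\ge r(s)g(t)/(t-s)$. Also $E(s)r(s)=U(s)\ge(t-s)E(t)$. Hence $E(t)g(t)\le C$.

It remains to prove the differential inequality. Fix $t$, and let $L=L_\theta$, $\theta=\theta(s)$, attain the minimum defining $g(t)$. We claim that $L\ge G_a$ near $y(t)$. This is clear if $y(t)$ lies inside $\Gamma_\theta$.

If $y(t)$ is an endpoint of $\Gamma_\theta$, then $G_a=L$ on $[w_\theta,y(t)]$. An affine function supporting $G_a$ at the midpoint of this segment has the form $T_\theta+c'\ell_\theta$. It majorizes $G_a$ at all points visible from the midpoint within $\Omega$. In particular, it majorizes $f$ on $\Gamma_\theta$, so $c'\ge c(\theta)$. Thus $L\ge G_a$ also at the points near $y(t)$ where $\ell_\theta<0$. The claim is proved.

Since $L\ge0$ on $\Gamma_\theta$, identity (6.1) applied to the trace of $L$ gives
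$$E(t)L(w_{\theta(t)})\le E(s)a(\theta(s))\le C.$$
By (6.2), the function $L(y(\cdot))-(C+1)\Psi$ is concave near $t$ in the variable $\int dt/\beta$. So the lower semicontinuous function $g-(C+1)\Psi$ is touched from above at every point by a concave function. It is therefore concave, and (2.4) holds with $A=C+1$.

*Sufficiency.* Let $g$ satisfy (2.4) on an interval reaching the right end. Fix $t_1$ inside that interval, and take $g'$ right-continuous. For $t\ge t_1$ and a large constant $A_1$, put
$$\gamma=\beta\Big(A_1-\int_{t_1}^tg\,|dE|-Eg-Ug'\Big).$$
Differentiation gives
$$k\,d\gamma=\gamma\chi''dt-dg'=\beta\chi''\Big(A_1-\int_{t_1}^tg\,|dE|-Eg\Big)dt-\frac{d(\beta g')}\beta .$$
By (2.4), this measure is nonnegative if $A_1$ is large enough. The affine functions
$$P_t(x)=g(t)+g'(t)(x_1-t)+\gamma(t)\big(x_2-\chi(t)-\chi'(t)(x_1-t)\big)$$
satisfy
$$dP_t(x)=\big(x_2-\chi(t)-\kappa(t)(x_1-t)\big)\,d\gamma(t)=-\sqrt{1+\kappa(t)^2}\;\ell_{\theta(t)}(x)\,d\gamma(t).$$
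With $H_\theta$ from (4.1), define
$$G=P_{t_1}+\int_{s>t_1}\sqrt{1+\kappa(s)^2}\;H_{\theta(s)}\,d\gamma(s).$$
For each $x$ the integrand vanishes near the right end, so $G$ is finite. It is locally concave, since $d\gamma\ge0$. On the fixed boundary, $G(y(t))=P_t(y(t))=g(t)$ for $t\ge t_1$, and $G=P_{t_1}$ for $t<t_1$.

Add to $G$ the analogous function for the left end and a large multiple of $1+\Lambda$. The sum is a finite locally concave majorant of $f$. ∎

### 6.2. Proof of Theorem 1.1

We may assume $\varepsilon=1$ and $f\ge0$.

*Part 1.* Here $r=1$ and $k=2$, so $E$ and $\beta$ are multiples of $e^{-t}$ and $e^t$. With $g=e^th$, condition (2.4) says that $h\ge0$ is bounded and summable, and that $h''+3h'$ is bounded from above.

If this holds, then for $|s|\le1$ and almost every large $t$,
$$0\le h(t+s)\le h(t)+h'(t)\frac{1-e^{-3s}}3+Cs^2 .$$
Taking $s=\pm\sqrt{h(t)/\sup h}$ gives $|h'|\le C'\sqrt h$. So $\rho=\sqrt h$ is Lipschitz and square summable near the right end. The left end is symmetric, and $f$ is bounded in between.

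Conversely, after multiplying $f$ by a constant, we may take $\rho\ge0$ to be $1$-Lipschitz. Being in $L^2$, it is bounded. Put
$$h(t)=2\inf_s\big(\rho(s)^2+(t-s)^2\big).$$
Then $\rho^2\le h\le2\rho^2$ and $h''\le4$. A bounded function with $h''\le4$ is Lipschitz, so $h''+3h'$ is bounded from above. Theorem 2.6 applies.

*Part 3.* We may assume that $\rho$ is $1$-Lipschitz and $\rho\ge e^{-|t|/4}$. The $1$-Lipschitz function
$$\rho_{m,R}(t)=\sup_{|s|\ge R}\big(m\rho(s)-|t-s|\big)_+$$
is at most $2m(m+1)$ times the Hardy–Littlewood maximal function of $\rho\mathbf 1_{\{|t|\ge R-\sup\rho\}}$. Indeed, the integral of $\rho$ over $[s-\rho(s),s+\rho(s)]$ is at least $\rho(s)^2$.

So we can choose $R_m$ with $\|\rho_{m,R_m}\|_2\le2^{-m}$. The function $\rho_1=\sup_m\rho_{m,R_m}$ is Lipschitz and square summable, and $\rho_1/\rho\to\infty$ at infinity. By part 1, $f_1=e^{|t|}\rho_1^2$ has a finite Bellman function, and $f+t^2=o(f_1)$. Theorem 2.5(2) applies.

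*Part 2.* The osculating plane of the trace at $s$ takes the value
$$a+ha'+\tfrac12(h^2-1)a''$$
at the boundary point with parameter $s+h$. So (2.2) becomes (1.1).

By (6.3), the trace for $f_1$ is $O(e^{|s|})$. Since $f\le\eta f_1+C_\eta$ for every $\eta>0$, the trace $a$ for $f$ is $o(e^{|s|})$.

Let $a_1$ be another solution with this growth. Theorem 2.4 gives $a\le a_1$. The functions $e^{\pm s}$ are supersolutions for zero data, so $a+\eta\cosh s$ is a supersolution for $f$. The difference $a_1-a-\eta\cosh s$ tends to $-\infty$ at both ends, and by Lemma 5.2 it is nonpositive. Letting $\eta\to0$, we obtain $a_1=a$. ∎
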